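\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\gf}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{Weight Distribution of a Class of Cyclic Codes with Arbitrary Number of Zeros: The Case $t<e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Xiong and Ding introduced a class of cyclic codes with $t$ zeros, governed by two further parameters $e\geqslant t$ and $N$, and asked for the weight distribution when $t<e$. In this paper the weight enumerator is determined for all $t$, $e$ and $N$, in terms of $L$-polynomials of curves, when the exponents form an arithmetic progression. For arbitrary exponents it is reduced to finitely many Frobenius eigenvalues, and the weights are listed over all large fields. It is also proved that, for $N\geqslant2$, Gauss sums suffice to express the frequencies if and only if $t\geqslant e-1$ or $(e,N)=(4,2)$.
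\end{abstract}

\begin{IEEEkeywords}
Cyclic codes, Gaussian periods, $L$-polynomials, complex multiplication, weight distribution.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

We fix a prime $p$, prime powers $q=p^s$ and $r=q^m$, and a primitive element $\gamma$ of $\gf_r$. A cyclic code of length $n$ over $\gf_q$ is an ideal of $\gf_q[x]/(x^n-1)$. As in \cite{YXD}, it is said to \emph{have $t$ zeros} when its parity-check polynomial is a product of $t$ irreducible polynomials. If the code contains $A_i$ words of Hamming weight $i$, then $(A_0,\ldots,A_n)$ is its \emph{weight distribution} and
$$W(z)=A_0+A_1z+\cdots+A_nz^n$$
is its \emph{weight enumerator}.

Yang, Xiong and Ding \cite{YXD} defined a class of cyclic codes whose $t$ zeros differ by $e$-th roots of unity $\beta^{\Delta_1},\ldots,\beta^{\Delta_t}$. The weights are combinations of Gaussian periods of a certain order $N$. For fixed $(e,t,N)$, the frequencies have been found in the following cases:
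\begin{itemize}
\item $t=e$, in terms of the Gaussian periods \cite{YXD}, extending \cite{Ma,DLMZ,FM};
\item $N=1$, under a linear independence hypothesis \cite{YXD};
\item $t=e-1$ and $N=2$ \cite{YXX};
\item $t=2$ and $e=3$, with $N=2$, $N=3$ or $N$ semiprimitive \cite{Wang,X2,X3} (see also \cite{Vega});
\item $t=2$, $e=4$ and $N=2$ \cite{X1}.
\end{itemize}
Some families in which $e$ and $N$ grow with $r$, such as those of Niho type \cite{XLZD}, have been treated by other methods. The remaining cases with $t<e$ were posed as an open problem in \cite{YXD}.

The objective of this paper is to treat the whole range $2\leqslant t\leqslant e$, for every $N$. The results are as follows.
\begin{itemize}
\item For $t=e-1$, the weight enumerator has a closed form in the Gaussian periods (Theorem \ref{thm-e-1}).
\item If the $\Delta_j$ form an arithmetic progression, it is given for all $t$, $e$ and $N$ by an explicit formula in $L$-polynomials of curves (Theorem \ref{thm-ap}).
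\item With no hypothesis on the $\Delta_j$, it is given by Frobenius eigenvalues whose number is bounded in terms of $e$ and $N$ (Theorem \ref{thm-all}). The set of weights is explicit once $r>e^4N^{2e}$ (Theorem \ref{thm-weights}).
\item Gauss sums cannot replace the $L$-polynomials. For $N\geqslant2$, formulas of the kind found in the papers above exist exactly when $t\geqslant e-1$ or $(e,N)=(4,2)$ (Theorem \ref{thm-gauss}).
\end{itemize}
The third result is less explicit than the first two, since we do not evaluate the eigenvalues in it.

Section \ref{sec-codes} recalls the codes, and Section \ref{sec-pre} collects the character sums that we need. The weight distributions are computed in Section \ref{sec-main}. Section \ref{sec-gauss} decides when Gauss sums suffice, and Section \ref{sec-conclusion} contains concluding remarks.

\section{The class of cyclic codes}\label{sec-codes}

The following hypotheses of \cite{YXD} are in force throughout.

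\vspace{.1cm}
\noindent{\bf The Main Assumptions:} \emph{The integers $a$, $e\geqslant t\geqslant2$ and $a_j\equiv a+\frac{r-1}{e}\Delta_j \pmod{r-1}$, $1\leqslant j\leqslant t$, are such that}
\begin{itemize}
\item[i)] \emph{$r-1$ is divisible by $e$ and does not divide $a$;}
\item[ii)] \emph{the $\Delta_j$ are distinct modulo $e$, and $\gcd(\Delta_2-\Delta_1,\ldots,\Delta_t-\Delta_1,e)=1$;}
\item[iii)] \emph{the minimal polynomials of the $\gamma^{-a_j}$ over $\gf_q$ are distinct and have degree $m$.}
\end{itemize}
\vspace{.1cm}

Put
$$\delta=\gcd(r-1,a_1,\ldots,a_t),\qquad n=\frac{r-1}{\delta},\qquad N=\gcd\left(\frac{r-1}{q-1},ae\right),$$
and let $g=\gamma^a$ and $\beta=\gamma^{(r-1)/e}$. The code under study is the $[n,tm]$ cyclic code
\begin{equation}\label{def}
\C=\left\{\Big(\tr_{r/q}\Big(\sum_{j=1}^t x_j\gamma^{a_ji}\Big)\Big)_{i=0}^{n-1}:\ x_1,\ldots,x_t\in\gf_r\right\}.
\end{equation}
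We recall from \cite{YXD} that $e\delta\mid N(q-1)$, so that $e\mid n$, and that iii) holds whenever $N\leqslant\sqrt r$.

The class is very large. Any exponents $a_1,\ldots,a_t$ satisfying iii) with $m\geqslant2$ also satisfy i) and ii), for $a=a_1$ and
$$e=(r-1)/\gcd(r-1,a_2-a_1,\ldots,a_t-a_1).$$
For instance, every reducible binary cyclic code of odd prime length whose words all have even weight belongs to the class. What one can reasonably seek is therefore a formula whose size depends on $e$ and $N$ but not on $r$.

\section{Characters, Gaussian periods and $L$-polynomials}\label{sec-pre}

Write $\zeta_M=\exp(2\pi\sqrt{-1}/M)$, $\zeta=\zeta_N$ and $\Z_N=\Z/N\Z$. Let $\psi$ be the canonical additive character of $\gf_r$, and let $\chi$ be the multiplicative character with $\chi(\gamma)=\zeta$. For $k\ne0$ in $\Z_N$ we set $\chi^k(0)=0$. The \emph{cyclotomic classes} of order $N$ are $C_i=\gamma^i\langle\gamma^N\rangle$, $i\in\Z_N$. Note that $\gf_q^*\subseteq C_0$. The \emph{Gaussian periods} are
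\begin{equation}\label{eq-period}
\eta_i=\sum_{y\in C_i}\psi(y)=\frac1N\sum_{k\in\Z_N}\zeta^{-ik}G(\chi^k),\qquad G(\chi^k)=\sum_{y\ne0}\chi^k(y)\psi(y).
\end{equation}

Let $\gf_{r_0}$ be the smallest subfield of $\gf_r$ containing the $e$-th and the $N$-th roots of unity, and write $r=r_0^\nu$. Thus $r_0$ depends only on $p$, $e$ and $N$. The character $\chi$ is the composite of the norm with a character $\varphi$ of $\gf_{r_0}^*$ of order $N$.

Let $b_0,\ldots,b_{l-1}$ be distinct elements of $\gf_{r_0}$, and let $\K_l$ be the set of $\bk=(k_0,\ldots,k_{l-1})\in\Z_N^l$ with $\sum k_h=0$. The letter $S$ always denotes the support $\{h:k_h\ne0\}$ of $\bk$. For $f\in\gf_r[X]$ and $\bk\in\Z_N^l$, define
\begin{equation}\label{eq-L}
\chi_\bk(f)=\prod_{h\in S}\chi^{k_h}(f(b_h)),\qquad L_\bk(u)=\frac1{1-u}\sum_{f\ \mathrm{monic}}\chi_\bk(f)u^{\deg f}.
\end{equation}
In particular $L_{\mathbf 0}(u)=1/((1-u)(1-ru))$. For $\mathbf 0\neq\bk\in\K_l$, the function $\chi_\bk$ is a primitive Dirichlet character modulo $\prod_{h\in S}(X-b_h)$ that is trivial on constants. The next lemma is then a classical result of Weil; see \cite[Chapters 4 and 9]{Rosen}.

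\begin{lemma}\label{lem-weil}
Let $\mathbf 0\ne\bk\in\K_l$.

(a) We have $L_\bk(u)=\prod_{i=1}^{|S|-2}(1-\omega_i^\nu u)$. Here $|\omega_i|=\sqrt{r_0}$, and the $\omega_i$ are the reciprocal roots of the polynomial defined in the same way by $\gf_{r_0}$ and $\varphi$.

(b) If $\bk$ has order $D$, then $\prod_{j=1}^{D-1}L_{j\bk}(u)$ is the numerator of the zeta function over $\gf_r$ of the smooth projective curve with equation $y^D=\prod_h(x-b_h)^{k_hD/N}$.
\end{lemma}

The following lemma enumerates the words of a Reed--Solomon code by the cyclotomic classes of their entries. The symbol $[u^j]$ extracts the coefficient of $u^j$.

\begin{lemma}\label{lem-rs}
For $0\leqslant h<l$, let $\Phi_h:\gf_r\to\mathbb{C}[z]$ be constant on each $C_i$, and write $\Phi_h(y)=\sum_{k\in\Z_N}P_{h,k}\chi^k(y)$ for $y\ne0$. Then for every $\tau\geqslant1$,
\begin{multline*}
\sum_{\deg f<\tau}\ \prod_h\Phi_h(f(b_h))=\prod_h\Phi_h(0)\\
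+(r-1)\,[u^{\tau-1}]\sum_{\bk\in\K_l}L_\bk(u)\prod_{h\in S}P_{h,k_h}\prod_{h\notin S}\Big(P_{h,0}+\big(\Phi_h(0)-P_{h,0}\big)\chi_\bk(X-b_h)\,u\Big).
\end{multline*}
\end{lemma}

\begin{proof}
The first term on the right comes from $f=0$. For all $y\in\gf_r$ we have
\begin{equation}\label{eq-expand}
\Phi_h(y)=P_{h,0}+\big(\Phi_h(0)-P_{h,0}\big)\mathbf 1_{y=0}+\sum_{k\ne0}P_{h,k}\chi^k(y).
\end{equation}
Multiply these expressions together. A term of the product is indexed by a vector $\bk\in\Z_N^l$ and a set $Z$ disjoint from $S$, namely the set of $h$ for which the middle summand is chosen. Its coefficient is
$$\prod_{h\in S}P_{h,k_h}\prod_{h\in Z}\big(\Phi_h(0)-P_{h,0}\big)\prod_{h\notin S\cup Z}P_{h,0}.$$
This coefficient multiplies the sum of $\chi_\bk(f)$ over the nonzero $f$ of degree less than $\tau$ that vanish at $b_h$ for all $h\in Z$.

Each such $f$ is uniquely $cf_1\prod_{h\in Z}(X-b_h)$ with $c\in\gf_r^*$ and $f_1$ monic. The sum of $\chi_\bk(c)$ over $c$ is $r-1$ if $\bk\in\K_l$, and $0$ otherwise. By (\ref{eq-L}), the sum of $\chi_\bk(f_1)$ over $\deg f_1\leqslant\tau-1-|Z|$ is $[u^{\tau-1}]\,u^{|Z|}L_\bk(u)$. Summing over $Z$ produces the product over $h\notin S$ in the statement.
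\end{proof}

\section{The weight distributions of this class of codes}\label{sec-main}

We start from the expression for the weights in \cite[Section IV]{YXD}, which reflects the concatenated structure of cyclic codes \cite{Jensen}. Let
$$V=\Big\{v=(v_0,\ldots,v_{e-1}):\ v_h=\sum_{j=1}^tx_j\beta^{\Delta_jh},\ \ x_1,\ldots,x_t\in\gf_r\Big\}.$$
This is a $t$-dimensional subspace of $\gf_r^e$, defined over $\gf_{r_0}$. The entry of the codeword (\ref{def}) in position $ej+h$ is $\tr_{r/q}(g^hv_h\gamma^{aej})$.

Let $w(y)$ be the weight of $(\tr_{r/q}(y\gamma^{aej}))_{0\leqslant j<n/e}$. The products $c\gamma^{aej}$, with $c\in\gf_q^*$ and $0\leqslant j<n/e$, cover $C_0$ exactly $N(q-1)/(e\delta)$ times. Orthogonality of the additive characters of $\gf_q$ therefore gives $w(0)=0$ and
\begin{equation}\label{eq-wi}
w(y)=w_i:=\frac{q-1}{\delta eq}(r-1-N\eta_i)\qquad\mbox{for }y\in C_i.
\end{equation}
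Consequently
\begin{equation}\label{eq-W}
W(z)=\sum_{v\in V}\prod_{h=0}^{e-1}z^{w(g^hv_h)}.
\end{equation}
For $y\ne0$ we have $z^{w(y)}=\sum_kP_k\chi^k(y)$, where
$$P_k=\frac1N\sum_{i\in\Z_N}\zeta^{-ik}z^{w_i}.$$

\subsection{The case of $t=e-1$}

Let $\Delta_0$ be the residue modulo $e$ that is missing from the $\Delta_j$. Put $a_0=a+\frac{r-1}e\Delta_0$ and $N_0=\gcd(a_0,N)$.

\begin{thm}\label{thm-e-1}
Under the Main Assumptions, if $t=e-1$, then for every $N$
$$W(z)=\frac1r\Big(1+\frac{r-1}N\sum_{i\in\Z_N}z^{w_i}\Big)^e+\frac{r-1}{rN_0}\sum_{j=0}^{N_0-1}\ \prod_{\substack{l\in\Z_N\\ l\equiv j\ (N_0)}}\Big(1+\sum_{i\in\Z_N}\eta_{i+l}\,z^{w_i}\Big)^{eN_0/N}.$$
\end{thm}

\begin{proof}
We use the argument behind the MacWilliams identities. For $1\leqslant j\leqslant t$ we have $\sum_{h=0}^{e-1}\gamma^{(a_j-a_0)h}=0$. Hence the vectors $y=(g^hv_h)_h$ fill the hyperplane $\sum_h\gamma^{-a_0h}y_h=0$. Detecting this equation with $\psi$ in (\ref{eq-W}), we get
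$$W(z)=\frac1r\sum_{c\in\gf_r}\prod_{h=0}^{e-1}\Psi(c\gamma^{-a_0h}),\qquad \Psi(c)=\sum_{y\in\gf_r}z^{w(y)}\psi(cy).$$
Here $\Psi(0)=1+\frac{r-1}N\sum_iz^{w_i}$, and $\Psi(c)=1+\sum_i\eta_{i+l}z^{w_i}$ for $c\in C_l$.

Since $N\mid a_0e$, the residue $-a_0h$ runs $eN_0/N$ times through the multiples of $N_0$ in $\Z_N$. For $c=\gamma^j$, the product over $h$ thus depends only on $j$ modulo $N_0$, and it has the stated form. Each residue of $j$ accounts for $(r-1)/N_0$ values of $c$.
\end{proof}

We remark that the case $N=2$ is the subject of \cite{YXX}, and that \cite{Wang,X2,X3} treat cases with $e=3$.

\begin{exam}
Take $(q,m,e,t)=(11,2,5,4)$ and $a=3$. Then $N=N_0=\delta=3$, $(\eta_0,\eta_1,\eta_2)=(7,-4,-4)$ and $(w_0,w_1,w_2)=(6,8,8)$. We obtain a $[40,8,12]$ code over $\gf_{11}$ with
\begin{align*}
W(z)&=\tfrac1{121}\left[(1+40z^6+80z^8)^5+40(1+7z^6-8z^8)^5+80(1-4z^6+3z^8)^5\right]\\
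&=1+400z^{12}+800z^{16}+6000z^{18}+\cdots.
\end{align*}
\end{exam}

\subsection{The case of an arithmetic progression}

Suppose that $\Delta_j\equiv\Delta_1+(j-1)d\pmod e$ for all $j$. By Condition ii), $\theta=\beta^d$ has order $e$. In this subsection the $L_\bk$ are formed with the points $b_h=\theta^h$, $0\leqslant h<e$.

\begin{thm}\label{thm-ap}
Under the Main Assumptions, let the $\Delta_j$ form an arithmetic progression modulo $e$. Then for all $2\leqslant t\leqslant e$ and all $N$,
$$W(z)=1+(r-1)\,[u^{t-1}]\sum_{\bk\in\K_e}\zeta^{a_1\sum_hhk_h}\,L_\bk(u)\prod_{h\in S}P_{k_h}\prod_{h\notin S}\Big(P_0+(1-P_0)\,\varepsilon_{\bk,h}\,u\Big),$$
where $\varepsilon_{\bk,h}=\prod_{j\in S}\chi^{k_j}(\theta^j-\theta^h)$. If $e\mid q-1$, then all $\varepsilon_{\bk,h}$ equal $1$.
\end{thm}

\begin{proof}
With $f=\sum_jx_jX^{j-1}$ we have $g^hv_h=\gamma^{a_1h}f(\theta^h)$, and $f$ runs over the polynomials of degree less than $t$. Apply Lemma \ref{lem-rs} to (\ref{eq-W}) with $\Phi_h(y)=z^{w(\gamma^{a_1h}y)}$. Then $\Phi_h(0)=1$, $P_{h,k}=\zeta^{a_1hk}P_k$ and $\chi_\bk(X-\theta^h)=\varepsilon_{\bk,h}$. The last assertion holds because $\gf_q^*\subseteq C_0$.
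\end{proof}

\begin{rem}\label{rem-ap}
(1) The sum has $N^{e-1}$ terms. By Lemma \ref{lem-weil}, its $L$-polynomials are obtained from curves over $\gf_{r_0}$, once for all $\nu$. The same polynomials serve for every $t$.

(2) The hypothesis is automatic for $t=2$ and for $t\geqslant e-1$. For $t=2$, the reduction to character sums in one variable is due to Xiong \cite{X1}. The coefficients of $L_\bk$ are, up to sign, traces on exterior powers of the cohomology of a curve. A geometric form of this phenomenon, for complete intersections of Fermat type, goes back to Terasoma \cite{Ter}. Quadratic residue enumerators of other Reed--Solomon codes are studied in \cite{KP}.

(3) Suppose instead that the $e-t\geqslant1$ residues missing from the $\Delta_j$ form a progression $\Delta_0+jd$, $0\leqslant j<e-t$, with any $d$. Let $l$ be the order of $\beta^d$ and put $a_0=a+\frac{r-1}e\Delta_0$. The proof of Theorem \ref{thm-e-1}, now with $e-t$ equations, gives
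$$W(z)=r^{t-e}\sum_{\deg f<e-t}\ \prod_{h=0}^{l-1}\Phi_h(f(\beta^{-dh})),\qquad\Phi_h(y)=\prod_{\substack{0\leqslant j<e\\ j\equiv h\ (l)}}\Psi(\gamma^{-a_0j}y),$$
and Lemma \ref{lem-rs} evaluates this sum. Thus $L$-polynomials of curves give the weight distribution of every code with $t=e-2$, and of every code with $e\leqslant5$.
\end{rem}

We work out the first open case with $N=2$, namely $e=5$. Let $E$ be the smooth projective curve
$$y^2=x^4+x^3+x^2+x+1,$$
and put $\alpha=r+1-\#E(\gf_r)$.

\begin{cor}\label{cor-5}
If $e=5$, $N=2$ and $t\in\{2,3\}$, then the weight distribution of $\C$ is given by Table \ref{tab-5}.
\end{cor}

\begin{table}[ht]
\caption{The nonzero weights of $\C$ when $e=5$ and $N=2$. Each choice of sign has the listed frequency, and frequencies of equal weights are added.}\label{tab-5}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
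Weight divided by $\frac{q-1}{5\delta q}$ & Frequency divided by $r-1$ ($t=2$) & Frequency divided by $r-1$ ($t=3$)\\\hline\hline
$3r\pm3\sqrt r$ & $0$ & $5$\\\hline
$4r\pm4\sqrt r$ & $5/2$ & $5(r-15-\alpha)/16$\\\hline
$4r\pm2\sqrt r$ & $0$ & $5(r-3+\alpha)/4$\\\hline
$4r$ & $0$ & $15(r+1-\alpha)/8$\\\hline
$5r\pm5\sqrt r$ & $(r-39-5\alpha)/32$ & $(r^2+r+36+5\alpha)/32$\\\hline
$5r\pm3\sqrt r$ & $5(r-7+3\alpha)/32$ & $5(r^2-7r+12-3\alpha)/32$\\\hline
$5r\pm\sqrt r$ & $5(r+1-\alpha)/16$ & $5(r^2-3r+\alpha)/16$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
Every subset of $\Z_5$ is an arithmetic progression, so Theorem \ref{thm-ap} applies. Here $m$ and $a_1$ are even, and $5\mid q-1$ because $e\delta\mid N(q-1)$. The periods are $(-1\pm\sqrt r)/2$, so $\{w_0,w_1\}=\{\frac{q-1}{5\delta q}(r\pm\sqrt r)\}$.

The ten vectors $\bk$ with $|S|=2$ have $L_\bk=1$. The five with $|S|=4$ have $L_\bk=1-\alpha u+ru^2$, since a substitution $x\mapsto\theta^jx$ carries each of their curves to $E$. Therefore $(W(z)-1)/(r-1)$ equals
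$$(r-4)P_0^5-30P_0^3P_1^2-5(\alpha+1)P_0P_1^4+5(P_0^4+6P_0^2P_1^2+P_1^4)$$
for $t=2$, and
\begin{multline*}
(r^2-4r+6)P_0^5+30P_0^3P_1^2+5(r+\alpha)P_0P_1^4\\
+5(r-3)P_0^4-60P_0^2P_1^2-5\alpha P_1^4+10(P_0^3+3P_0P_1^2)
\end{multline*}
for $t=3$. Substituting $P_0=(z^{w_0}+z^{w_1})/2$ and $P_1=(z^{w_0}-z^{w_1})/2$ gives the table.
\end{proof}

\begin{exam}
Take $(q,m,e,t)=(11,2,5,2)$, $a=2$ and $(\Delta_1,\Delta_2)=(0,1)$, so that $N=\delta=2$. The curve $E$ has $16$ points over $\gf_{11}$, whence $\alpha=(-4)^2-2\cdot11=-6$. We obtain a $[60,4,40]$ code over $\gf_{11}$ with weight enumerator
$$1+300z^{40}+300z^{48}+420z^{50}+1800z^{52}+4800z^{54}+4800z^{56}+1800z^{58}+420z^{60}.$$
\end{exam}

\subsection{The case of arbitrary $\Delta_1,\ldots,\Delta_t$}

For $Z\subseteq\{0,\ldots,e-1\}$, let $V_Z$ be the space of $v\in V$ with $v_h=0$ for all $h\in Z$. For $\bk\in\K_e$ with support disjoint from $Z$, put
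$$J(Z,\bk)=\sum_{v\in V_Z}\prod_{h\in S}\chi^{k_h}(v_h).$$
In particular $J(Z,\mathbf 0)=r^{\dim V_Z}$.

\begin{thm}\label{thm-all}
Under the Main Assumptions alone,
\begin{equation}\label{eq-all}
W(z)=\sum_{\bk\in\K_e}\zeta^{a\sum_hhk_h}\prod_{h\in S}P_{k_h}\sum_{Z\cap S=\emptyset}(1-P_0)^{|Z|}P_0^{\,e-|S|-|Z|}J(Z,\bk).
\end{equation}

(a) Each $J(Z,\bk)$ is a sum of at most $B=6\cdot2^e(eN+3)^{e+1}$ terms $\pm\omega^\nu$. The signs and the algebraic numbers $\omega$ are determined by $r_0,\beta,\varphi,Z,\bk$ and the $\Delta_j$, and do not depend on $\nu$. Hence the values for $\nu\leqslant2B$ determine $J(Z,\bk)$ for all $\nu$.

(b) Suppose that any $t$ coordinates are linearly independent on $V$, and let $\bk\ne\mathbf 0$. Then $J(Z,\bk)=0$ for $|Z|\geqslant t$. For $|Z|=t-1-i$ with $i\geqslant0$, the number $(-1)^iJ(Z,\bk)/(r-1)$ is a sum of exactly $\binom{|S|-2}{i}$ terms $\omega^\nu$, each with $|\omega|=r_0^{i/2}$.
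\end{thm}

\begin{proof}
Insert (\ref{eq-expand}) into (\ref{eq-W}). The terms with $\sum k_h\ne0$ vanish because $V_Z$ is stable under scalars. This gives (\ref{eq-all}).

(a) Let $Y\subseteq\mathbb{A}^e$ be the variety over $\gf_{r_0}$ defined by the condition $(y_0^N,\ldots,y_{e-1}^N)\in V_Z$. The direct image of the constant $\ell$-adic sheaf under the finite map $Y\to V_Z$ is a direct sum of sheaves indexed by $\bk\in\Z_N^e$. The sheaf with index $\bk$ has trace function $\prod_{h\in S}\chi^{k_h}(v_h)$ over $\gf_r$. By the Grothendieck trace formula \cite{SGA}, $J(Z,\bk)$ is the alternating trace of the $\nu$-th power of Frobenius on a direct summand of $H_c^*(Y)$. The eigenvalues are algebraic by \cite{WeilII}.

Katz \cite{Katz} proved that a subvariety of $\mathbb{A}^e$ defined by $c$ equations of degree at most $N$ has $\dim H_c^*\leqslant6\cdot2^c(cN+3)^{e+1}$. Here $c\leqslant e$, which gives the bound $B$. Finally, a linear recurrent sequence of order at most $B$ is determined by its first $2B$ terms.

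(b) If $|Z|\geqslant t$, then $V_Z=0$. Otherwise the hyperplanes $v_h=0$, $h\in S$, are in general position in $\mathbb{P}(V_Z)\cong\mathbb{P}^i$, and their complement $U$ is affine. The quotient $J(Z,\bk)/(r-1)$ is the sum over $U(\gf_r)$ of the trace function of a rank one sheaf $\mathcal L$. This sheaf has nontrivial tame monodromy around each of the hyperplanes, so $H_c^*(U,\mathcal L)\cong H^*(U,\mathcal L)$ \cite[Sommes trig., 1.19]{SGA}.

By Artin vanishing and duality, the cohomology is concentrated in degree $i$, and by \cite{WeilII} it is pure of weight $i$. Since $\mathcal L$ is tame, its Euler characteristic equals that of $U$ \cite{Ill}, which is $(-1)^i\binom{|S|-2}i$.
\end{proof}

We remark that for $N=1$ only $\bk=\mathbf 0$ occurs, and (\ref{eq-all}) becomes Greene's formula \cite{Greene} for the code $V$. The hypothesis in (b) is the one under which the case $N=1$ is treated in \cite{YXD}.

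The weights themselves can be listed without knowing the $\omega$. Call a proper subset $Z$ of $\{0,\ldots,e-1\}$ \emph{closed} if no coordinate outside $Z$ vanishes identically on $V_Z$. For such a $Z$, group the remaining coordinates into classes of proportional forms on $V_Z$, and choose representatives $\lambda_1,\ldots,\lambda_\kappa$. We can then write
$$g^hv_h=\gamma^{c_h}\lambda_{j(h)}(v)\qquad(h\notin Z,\ v\in V_Z).$$

\begin{thm}\label{thm-weights}
Under the Main Assumptions, if $r>e^4N^{2e}$, then the nonzero weights of $\C$ are exactly the numbers
$$\sum_{h\notin Z}w_{c_h+i_{j(h)}},\qquad Z\mbox{ closed},\quad i_1,\ldots,i_\kappa\in\Z_N.$$
More precisely, let $\tau=\dim V_Z$. For every $r$, the number of $v\in V_Z$ with $\lambda_j(v)\in C_{i_j}$ for all $j$ differs from $r^\tau/N^\kappa$ by at most $e^2r^{\tau-1/2}$.
\end{thm}

\begin{proof}
The zero set of a nonzero $v\in V$ is closed, so by (\ref{eq-W}) every nonzero weight is in the list. The estimate shows that every number in the list occurs when $r>e^4N^{2e}$. It remains to prove the estimate.

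Since $\kappa\leqslant e<r$, there is a vector $v'\in V_Z$ at which no $\lambda_j$ vanishes. Partition $V_Z$ into $r^{\tau-1}$ lines parallel to $v'$. On each line every $\lambda_j$ has exactly one zero. Two given forms have the same zero only if a nontrivial linear condition on $V_Z/\gf_rv'$ holds. So the zeros are distinct on all but at most $\binom\kappa2r^{\tau-2}$ lines.

On a line with distinct zeros, expand the conditions $\lambda_j(v)\in C_{i_j}$ in characters, and sum over the points where no $\lambda_j$ vanishes. The trivial character contributes $r-\kappa$. Each of the others contributes at most $(\kappa-1)\sqrt r$ in absolute value, by Weil's bound. The count on this line is therefore within $\kappa\sqrt r$ of $r/N^\kappa$. The total error is at most $\kappa r^{\tau-1/2}+\binom\kappa2r^{\tau-1}\leqslant e^2r^{\tau-1/2}$.
\end{proof}

\section{The cases in which Gauss sums suffice}\label{sec-gauss}

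The earlier results listed in Section \ref{sec-intro}, and Theorem \ref{thm-e-1}, express the frequencies through powers of $\sqrt r$ and Gauss sums of bounded order. We now find all triples $(e,t,N)$ for which this is possible. It is enough to examine one frequency in one family of codes.

Fix $2\leqslant t\leqslant e$ and $N\geqslant2$. For a prime $p\equiv1\pmod{eN}$ and $s\geqslant1$, take
\begin{equation}\label{eq-family}
q=p^s,\qquad m=a=N,\qquad\Delta_j=j-1.
\end{equation}
Then $(r-1)/(q-1)\equiv N\pmod{eN}$, so $\gcd(\frac{r-1}{q-1},ae)$ is indeed $N$. The Main Assumptions hold, as $N<\sqrt r$. Let $\Omega_p(s)$ be the number of codewords of weight $e\max_iw_i$.

Call a sequence \emph{$M$-Gaussian} if for all large $s$ it equals a finite sum $\sum c_i\alpha_i^s$ with complex coefficients, where each $\alpha_i\ne0$ has a positive power in $\Q(\zeta_M)$. Such sequences form a ring. It contains $p^{\pm s/2}$ and all periodic sequences. For $p\equiv1\pmod M$ it also contains, by the Davenport--Hasse theorem \cite{BEW}, the Gauss and Jacobi sums over $\gf_q$ and $\gf_r$ of lifted characters of order dividing $M$. Thus a table of the usual kind yields $M$-Gaussian frequencies, even if it distinguishes cases by congruences on $s$.

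\begin{thm}\label{thm-gauss}
Let $2\leqslant t\leqslant e$ and $N\geqslant2$. The following are equivalent.

(a) There is an $M$ such that $\Omega_p$ is $M$-Gaussian for all but finitely many primes $p\equiv1\pmod{eNM}$.

(b) Either $t\geqslant e-1$, or $(e,N)=(4,2)$.
\end{thm}

The proof rests on three lemmas. The first shows that the $L$-polynomials do not cancel in Theorem \ref{thm-ap}. In the family (\ref{eq-family}) we have $r_0=p$ and $\nu=Ns$.

\begin{lemma}\label{lem-nocancel}
The weights $w_i$ in the family (\ref{eq-family}) are distinct, and
\begin{equation}\label{eq-Omega}
\Omega_p(s)=\frac{r-1}{N^e}\,[u^{t-1}]\sum_{\bk\in\K_e}L_\bk(u)(1-u)^{e-|S|}.
\end{equation}
If $\Omega_p$ is $M$-Gaussian and $0<|S|\leqslant e-t+2$, then each number $\omega$ attached to $\bk$ in Lemma \ref{lem-weil} has a positive power in $\Q(\zeta_M)$.
\end{lemma}

\begin{proof}
By Stickelberger's theorem \cite{BEW}, there is a valuation on $\overline\Q$ for which $p$ has value $1$ and $G(\varphi^k)$ has value $k/N$, for $1\leqslant k<N$. Also $G(\chi^k)=\pm G(\varphi^k)^{Ns}$. By (\ref{eq-period}),
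$$N(\eta_i-\eta_j)=\sum_{k=1}^{N-1}(\zeta^{-ik}-\zeta^{-jk})G(\chi^k).$$
For $i\ne j$ the factor $\zeta^{-i}-\zeta^{-j}$ is a unit at $p$, so the term $k=1$ has strictly the least valuation. Hence the $\eta_i$ are distinct, and so are the $w_i$.

Let $w_i$ be the largest. Since $g\in C_0$, the number $\Omega_p(s)$ counts the $f$ of degree less than $t$ with $f(\beta^h)\in C_i$ for all $h$. Apply Lemma \ref{lem-rs} with every $\Phi_h$ equal to the indicator function of $C_i$. Then $\Phi_h(0)=0$, $P_{h,k}=\zeta^{-ik}/N$ and $\chi_\bk(X-\beta^h)=1$, which gives (\ref{eq-Omega}).

Changing $\beta$ or $\varphi$ only permutes the $L_\bk$ with a given $|S|$. So Lemma \ref{lem-weil} turns (\ref{eq-Omega}) into a finite sum $\sum c_i\alpha_i^s$ that is independent of the choice of $\gamma$. The terms with $|\alpha_i|=p^{N/2}$ arise from the summand $-1$ of $r-1$ together with the linear term of some $L_\bk$ with $\bk\neq\mathbf 0$. They add up to
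$$\frac{(-1)^t}{N^e}\sum_{\bk\ne\mathbf 0}\binom{e-|S|}{t-2}\sum_\omega\omega^{Ns}.$$
All the nonzero coefficients have the same sign, so $\omega^N$ really occurs whenever $|S|\leqslant e-t+2$. The last assertion follows because distinct exponential sequences are linearly independent.
\end{proof}

An abelian variety $\mathcal A$ over a number field \emph{has CM} if, over $\overline\Q$, its endomorphism algebra contains a commutative semisimple algebra of dimension $2\dim\mathcal A$. This property passes to quotients.

\begin{lemma}\label{lem-cm}
Let $\mathcal A$ be an abelian variety over a number field $K$. Suppose that, at all but finitely many primes of $K$ of degree one, every Frobenius eigenvalue of $\mathcal A$ has a positive power in $\Q(\zeta_M)$. Then $\mathcal A$ has CM.
\end{lemma}

\begin{proof}
Choose a prime $\ell\equiv1\pmod M$, so that $\Q(\zeta_M)\subset\Q_\ell$. Let $\Gamma$ be the image of the Galois group acting on the rational Tate module $V_\ell\mathcal A$, and let $\mathfrak g$ be its Lie algebra. The eigenvalues of all elements of $\Gamma$ lie in one finite Galois extension $F$ of $\Q_\ell$. Let $c$ be the number of roots of unity in $F$. If $\omega\in F^*$ has a positive power in $\Q_\ell$, then its conjugates differ from it by roots of unity, so $\omega^c\in\Q_\ell$.

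Frobenius elements at primes of degree one are dense in $\Gamma$, by Chebotarev's theorem. Hence the eigenvalues of $\rho^c$ lie in $\Q_\ell$ for every $\rho\in\Gamma$. Taking logarithms, we see that every element of $\mathfrak g$ has all its eigenvalues in $\Q_\ell$.

By Faltings \cite{Fal}, $\mathfrak g$ acts semisimply, and its commutant is $\mathrm{End}_{\overline\Q}(\mathcal A)\otimes\Q_\ell$. If $[\mathfrak g,\mathfrak g]\ne0$, then this semisimple algebra is split, so it contains $\mathfrak{sl}_2(\Q_\ell)$. The matrix $\left(\begin{smallmatrix}0&\ell\\1&0\end{smallmatrix}\right)$ would then act with an eigenvalue that is a nonzero integer multiple of $\sqrt\ell$, which is impossible. So $\mathfrak g$ is abelian. Its commutant then contains a commutative semisimple algebra of dimension $2\dim\mathcal A$, and $\mathcal A$ has CM.
\end{proof}

The curves in the next lemma are double covers of those studied by Tautz, Top and Verberkmoes \cite{TTV} when $D$ is an odd prime. The congruence modulo $\ell$ in Case 3 corresponds to the reducibility noted by Darmon \cite{Darmon}.

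\begin{lemma}\label{lem-noncm}
Let $e\geqslant4$, $N\geqslant2$ and $(e,N)\ne(4,2)$. Then there are a divisor $D>1$ of $N$ and distinct complex $e$-th roots of unity $b_0,\ldots,b_3$ such that the Jacobian of
\begin{equation}\label{eq-curve}
y^D=\frac{(x-b_0)(x-b_1)}{(x-b_2)(x-b_3)}
\end{equation}
does not have CM.
\end{lemma}

\begin{proof}
Let $\mu$ be a cross-ratio of four such points. After reordering them, the curve (\ref{eq-curve}) is isomorphic over $\overline\Q$ to $y^D=x(x-1)/(x-\mu)$. Solving this quadratic equation for $x$ gives the model
$$Y:\quad v^2=y^{2D}+(2-4\mu)y^D+1.$$
Unless stated otherwise, we take the points $1,\theta,\theta^2,\theta^3$, where $\theta=\zeta_{e'}$ and $e'\geqslant4$ divides $e$. They have cross-ratio
$$\mu=2+\theta+\theta^{-1}=4\cos^2(\pi/e'),$$
and all conjugates of $\mu$ are positive.

We use two facts about the $j$-invariant of an elliptic curve with CM \cite{Cox}. If $j$ is rational and positive, then it is one of $1728$, $8000$, $54000$, $287496$, $16581375$. If $\Q(j)$ is abelian over $\Q$, then its Galois group has exponent at most $2$, because ring class fields are generalized dihedral.

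\vspace{.1cm}
\emph{Case 1: $N$ is a power of $2$ and $e=4$.} Here $4\mid N$, and we take $D=4$ and $\mu=2$. The map $(y,v)\mapsto(y+1/y,v/y^2)$ sends $Y$ onto the curve $v^2=x^4-4x^2-4$. This has $j=128$, so it does not have CM.

\vspace{.1cm}
\emph{Case 2: $N$ is a power of $2$ and $e\geqslant5$.} Take $D=2$, so that $Y$ has
$$j=256\,\frac{(\mu^2-\mu+1)^3}{\mu^2(\mu-1)^2}.$$
We may choose $e'$ to be $6$, $8$, $9$ or a prime at least $5$. For $e'=5$ we find $j=2048$, and for $e'=6$ we find $j=21952/9$. For $e'=8$ we use the points $\pm1,\pm\theta$ instead. They have a cross-ratio $\mu=\cos^2(\pi/8)$, which gives $j=10976$. None of these three curves has CM.

For the other $e'$, the field $\Q(\mu)$ is cyclic of degree $3$, $5$ or at least $6$. An automorphism fixing $j$ sends $\mu$ to one of the six cross-ratios, so it has order at most $3$. If it had order $3$, then $\mu$, $1/(1-\mu)$ and $1-1/\mu$ would be conjugate. This is impossible, since their product is $-1$. Hence $[\Q(\mu):\Q(j)]\leqslant2$, and $\Q(j)$ is cyclic of degree at least $3$. So $Y$ does not have CM.

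\vspace{.1cm}
\emph{Case 3: $N$ has an odd prime divisor $\ell$.} Take $D=\ell$, and choose $e'$ to be $4$, $6$ or an odd number at least $5$. Put $K=\Q(\mu,\zeta_\ell)$, and let $\mathcal J$ be the Jacobian of $Y$. We show first that $K(\mathcal J[2])/K$ is not abelian, and then that CM would force it to be abelian.

\emph{Step 1.} Let $\epsilon=2\mu-1+2\sqrt{\mu(\mu-1)}$, a real root of $T^2+(2-4\mu)T+1$. We claim that $\epsilon\notin K$ and that $\epsilon$ is not an $\ell$-th power in $K(\epsilon)$. The degree of $K(\epsilon)=\Q(\epsilon,\zeta_\ell)$ over $\Q(\epsilon)$ is prime to $\ell$. By taking norms, it suffices to prove the second assertion in $\Q(\epsilon)$.

For $e'=4$ and $e'=6$ we have $K=\Q(\zeta_\ell)$, and $\epsilon$ is $(1+\sqrt2)^2$ and $5+2\sqrt6$ respectively. The claim holds because $\sqrt2,\sqrt6\notin K$, and because $1+\sqrt2$ and $5+2\sqrt6$ are fundamental units.

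Now let $e'$ be odd. The number $\mu-1$ is positive, while its conjugate $1-2\cos(\pi/e')$ is negative. So $\epsilon$ has both real and nonreal conjugates, and it does not lie in the abelian field $K$.

Let $\theta_1$ be the square root of $\theta$ of order $e'$, and put $\sigma=\theta_1+\theta_1^{-1}\in\Q(\mu)$, so that $\sigma^2=\mu$. The unit $\xi=\sigma+\sqrt{\sigma^2-1}$ lies in $\Q(\epsilon)$, has norm $1$ to $\Q(\mu)$, and satisfies $\xi^2=\epsilon^{\pm1}$. Suppose that $\epsilon$ is an $\ell$-th power in $\Q(\epsilon)$. As $\ell$ is odd, $\xi=y^\ell$ for some unit $y\in\Q(\epsilon)$. The norm of $y$ to $\Q(\mu)$ is a real $\ell$-th root of unity, so it equals $1$. Thus $c=y+1/y$ is an integer of $\Q(\mu)$, and
$$2(\sigma+1)=y^\ell+2+y^{-\ell}=(c+2)R(c)^2,$$
where $R(c)=y^{(\ell-1)/2}-y^{(\ell-3)/2}+\cdots+y^{-(\ell-1)/2}$ belongs to $\Z[c]$.

The number $\sigma+1=\theta_1^{-1}(1-\theta_1^3)/(1-\theta_1)$ is prime to $2$, and $2$ is unramified in $\Q(\mu)$. So the left side has valuation $1$ at each prime above $2$, and therefore so does $c+2$. It follows that $c/2$ is an algebraic integer.

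We have $T_\ell(c/2)=\sigma$, where $T_\ell$ is the Chebyshev polynomial. All conjugates of $\sigma$ lie in $(-2,2)$, whereas $|T_\ell(x)|\geqslant T_3(\sqrt2)>2$ for real $|x|\geqslant\sqrt2$. Hence all conjugates of the algebraic integer $(c/2)^2-1$ lie in $[-1,1)$, and its norm shows that it is $0$ or $-1$. Then $c/2\in\{0,\pm1\}$, so $\sigma\in\{0,\pm1\}$. This contradicts $\mu>1$ and proves the claim.

By the claim, $y^{2\ell}+(2-4\mu)y^\ell+1$ is irreducible over $K$. If $y_0$ is a root, then the splitting field is $K(y_0)$. Its automorphisms $y_0\mapsto\zeta_\ell y_0$ and $y_0\mapsto1/y_0$ do not commute. As $2\ell\geqslant6$, this splitting field is $K(\mathcal J[2])$, which is therefore not abelian over $K$.

\emph{Step 2.} The automorphism $y\mapsto\zeta_\ell y$ splits $H^1(Y_{\overline K},\overline\Q_2)$ into Galois-stable planes $H_1,\ldots,H_{\ell-1}$. Consider a good prime of $K$ of degree one, lying over $p\nmid2\ell$. The trace of Frobenius on $H_k$ is
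$$\tau_k=-\sum_{x\in\gf_p\setminus\{0,1,\mu\}}\phi^k\Big(\frac{x(x-1)}{x-\mu}\Big),$$
where $\phi$ is a character of order $\ell$. Since $p\equiv1\pmod\ell$, we get
$$\tau_k\equiv-(p-3)\equiv2\pmod{1-\zeta_\ell}.$$
In particular $\tau_k\ne0$. The involution $(y,v)\mapsto(1/y,v/y^\ell)$ is defined over $K$ and exchanges $H_k$ with $H_{\ell-k}$. Hence $\tau_k$ is real.

Suppose that $\mathcal J$ has CM. Then the Galois image $\Gamma$ on $H_k$ has an open normal abelian subgroup $\Gamma_0$ that acts semisimply \cite{ST}. If $\Gamma_0$ consisted of scalars, a Frobenius element in $\Gamma_0$ would give $\tau_k=\pm2\sqrt p$. But $\sqrt p\notin\Q(\zeta_\ell)$. So $\Gamma_0$ acts through two distinct characters, and $\Gamma$ permutes the two eigenlines.

The elements of $\Gamma$ that exchange the two lines form an open set, and they have trace $0$. Since $\tau_k\ne0$, Chebotarev's theorem shows that this set is empty. Thus $\Gamma$ is abelian for every $k$. The Galois action on the $2$-adic Tate module of $\mathcal J$ is then abelian, contrary to Step 1.
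\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gauss}]
Assume (b). If $t=e$, then $\Omega_p(s)=((r-1)/N)^e$. If $t=e-1$, then $N\mid a_0$. As the $w_i$ are distinct, Theorem \ref{thm-e-1} gives
$$\Omega_p(s)=\frac1r\Big(\frac{r-1}N\Big)^e+\frac{r-1}{rN}\sum_{j\in\Z_N}\eta_j^e,$$
which is $N$-Gaussian. If $(e,N)=(4,2)$, then the only $L$-polynomial of positive degree in (\ref{eq-Omega}) is that of $y^2=x^4-1$. Its reciprocal roots over $\gf_p$ lie in $\Q(\sqrt{-1})$, so $\Omega_p$ is $4$-Gaussian. This proves (a).

Now assume (a), and suppose that $t\leqslant e-2$ and $(e,N)\ne(4,2)$. Regard the curve of Lemma \ref{lem-noncm} as a curve over $K=\Q(\zeta_{eNM})$. Almost every prime of $K$ of degree one lies over a prime $p\equiv1\pmod{eNM}$ for which $\Omega_p$ is $M$-Gaussian. By Lemma \ref{lem-weil}(b), the Frobenius eigenvalues of the curve at such a prime are numbers $\omega$ attached to vectors $\bk$ with $|S|=4\leqslant e-t+2$. By Lemma \ref{lem-nocancel}, each has a positive power in $\Q(\zeta_M)$. Lemma \ref{lem-cm} now shows that the Jacobian has CM, a contradiction.
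\end{proof}

\begin{rem}
In case (b), Gauss and Jacobi sums give the entire weight distribution of every code with the given $(e,t,N)$. This follows from \cite{YXD} for $t=e$, from Theorem \ref{thm-e-1} for $t=e-1$, and from Theorem \ref{thm-ap} for $(e,t,N)=(4,2,2)$, where the curve is the one found in \cite{X1}. Theorem \ref{thm-gauss} concerns formulas that are uniform in $p$. It does not exclude simpler formulas in special characteristics, for example when the curve $E$ of Corollary \ref{cor-5} is supersingular.
\end{rem}

\section{Conclusions}\label{sec-conclusion}

We have studied the codes of \cite{YXD} for all $2\leqslant t\leqslant e$ and all $N$. Their weight enumerator is given
\begin{itemize}
\item by Gaussian periods, when $t=e-1$;
\item by Gaussian periods and $L$-polynomials of curves, when the $\Delta_j$ or the remaining residues form an arithmetic progression;
\item by a number of Frobenius eigenvalues bounded in terms of $e$ and $N$, in every case.
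\end{itemize}
For $N\geqslant2$, the triples $(e,t,N)$ for which Gauss sums suffice are exactly those with $t\geqslant e-1$ or $(e,N)=(4,2)$.

When neither the $\Delta_j$ nor the remaining residues form a progression, we have not expressed the eigenvalues of Theorem \ref{thm-all} through curves. It would be interesting to know for which $\Delta_j$ this can be done uniformly in $p$.

\end{document}
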